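\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\U}{U}
\newcommand\s{\subseteq}

\title[Trivial $C$-sequences without generic weak compactness]{Trivial $C$-sequences without\\ generic weak compactness}
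\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
From a weakly compact cardinal, we obtain a strongly inaccessible cardinal $\kappa$ over which every $C$-sequence is trivial,
although no set forcing can make $\kappa$ weakly compact.
The same model has a strongly unbounded coloring that cannot be replaced by a closed one.
In a second model, the $C$-sequence number takes any prescribed infinite value below $\kappa$,
and no $\kappa$-Aronszajn tree has a narrow ascent path.
This settles three problems of Lambie-Hanson and Rinot.
The main model comes from running Kunen's forcing alongside a \emph{frozen tower} of partial branches.
\end{abstract}
\maketitle

\section{Introduction}
Todor\v{c}evi\'c \cite[Theorem~1.8]{TodActa} showed that the weak compactness of a strongly inaccessible cardinal $\kappa$ can be read off the $C$-sequences over $\kappa$.
Lambie-Hanson and Rinot \cite{LHR2} turned his criterion into a cardinal characteristic, the \emph{$C$-sequence number} $\chi(\kappa)$.
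The value $0$ is reserved for weakly compact cardinals.
The value $1$ means that $\kappa$ is not weakly compact, and still every $C$-sequence over $\kappa$ is trivial.\footnote{The definitions are collected in Section~\ref{prelim}.}
Such a cardinal reflects stationary sets and is weakly compact in $L$.

The basic example of $\chi(\kappa)=1$ is Kunen's model \cite[\S3]{Kunen}, where forcing with a $\kappa$-Souslin tree makes $\kappa$ weakly compact again.
In connection with \cite{LHR2}, Lambie-Hanson and Rinot raised the problem of whether a resurrection always lies behind this value:
\emph{if $\chi(\kappa)=1$, must $\kappa$ be weakly compact in some set-forcing extension?}\footnote{The three problems in this introduction are paraphrased, not quoted.}

The closest earlier work is that of Rinot, You and Yuan \cite{RYY}, who found a second model of $\chi(\kappa)=1$.
Rather than resurrecting weak compactness outright, they handle one $C$-sequence at a time,
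using an elementary embedding that appears once a $\kappa$-cc forcing has added suitable branches.
In their model, as in Kunen's, every $\kappa$-tree acquires a branch in some $\kappa$-cc extension.
We push their idea further and answer the above question in the negative.

\begin{mainthm}
If $\kappa$ is weakly compact, then there is a forcing extension in which $\kappa$ is strongly inaccessible, $\chi(\kappa)=1$,
and there is a $\kappa$-Aronszajn tree that cannot acquire a $\kappa$-branch in any outer model preserving $\kappa^+$ and the regularity of $\kappa$.

If, in addition, $0^\sharp$ does not exist, then no set forcing over this extension makes $\kappa$ weakly compact.
\end{mainthm}

A weakly compact cardinal remains so in $L$, so the assumption about $0^\sharp$ costs nothing in consistency strength,
and the large cardinal hypothesis is optimal.

One might first try to block the resurrection by a familiar obstruction,
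such as a club of singular cardinals, a special $\kappa$-Aronszajn tree, or a $\square(\kappa)$-sequence from $L$.
Each of these, however, yields a nontrivial $C$-sequence.
We shall therefore spread the obstruction over $\kappa^+$ many subsets of $\kappa$, in such a way that any $\kappa$ many of them are harmless.

To be specific, we force a coherent tree $T$ together with a tower $\langle f_\xi\mid\xi<\kappa^+\rangle$ of partial branches through $T$, any two of which clash at some point.
The clashing requirement is borrowed from Kunen's condition for the indestructibility of a gap (see \cite{Scheepers}).
A total branch through $T$ would differ from each $f_\xi$ on a finite set, and the clashes force these $\kappa^+$ many finite sets to be distinct.
So a branch collapses $\kappa^+$, which cannot happen at a weakly compact cardinal unless $0^\sharp$ exists.
On the other hand, in the model generated by $T$ and the tower up to $f_\xi$,
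the nodes that follow $f_\xi$ form a Souslin tree, and forcing with it resurrects weak compactness.
Every $C$-sequence appears in one of these intermediate models and is trivial there.
It stays trivial after the rest of the tower has destroyed that Souslin tree.
The tower thus plays the part that the mutually exclusive ascent path plays in \cite{RYY}:
it is a second coordinate in Kunen's forcing that determines which branches can be added in a $\kappa$-cc manner.

Two more problems of Lambie-Hanson and Rinot are settled along the way.
One asks whether every instance of their coloring principle $\U(\kappa,\kappa,\ldots)$ from \cite{LHR1} has a \emph{closed} witness.
The model of the Main Theorem shows that it need not (Corollary~\ref{closedcor}).
The other asks whether a strongly inaccessible $\kappa$ with $1<\chi(\kappa)<\kappa$ must carry a $\kappa$-Aronszajn tree with a $\chi(\kappa)$-ascent path.
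This is the case in their models \cite{LHR2} for the infinite regular values of $\chi(\kappa)$, which are built from indexed square sequences.
A singular value was first obtained in \cite{Ketonen}.
From one weakly compact cardinal, we realize every infinite value below $\kappa$, regular or singular,
while no $\kappa$-Aronszajn tree has an ascent path of any width below $\kappa$ (Theorem~\ref{ascentthm}).

\subsection{Organization of this paper}
Section~\ref{prelim} fixes the terminology, introduces frozen towers, and derives their consequences in ZFC.

Section~\ref{forcing} presents the forcing that adds a frozen tower. Only the inaccessibility of $\kappa$ is used there.

Section~\ref{mainsec} applies this forcing at a weakly compact cardinal to prove the Main Theorem.

Section~\ref{ascentsec} treats the infinite values of the $C$-sequence number.

\section{Preliminaries}\label{prelim}
Throughout, $\kappa$ denotes a strongly inaccessible cardinal.
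An \emph{outer model} is a transitive model of ZFC that contains the model at hand and has the same ordinals.

\subsection{Trees}
A \emph{tree} is a set $T$ of functions, each defined on an ordinal below $\kappa$, that is closed under initial segments.
Its $\alpha^{\text{th}}$ level is $T_\alpha:=\{t\in T\mid\dom(t)=\alpha\}$.
It is a \emph{$\kappa$-tree} iff $0<|T_\alpha|<\kappa$ for all $\alpha<\kappa$,
and it is \emph{normal} iff each node extends to every higher nonempty level.
A \emph{$\kappa$-branch} is a function on $\kappa$ all of whose proper initial segments are in $T$.
As a notion of forcing, a tree is ordered by reverse inclusion.

For nodes $s$ and $t$, we write $s*t$ for the function on $\dom(t)$ that agrees with $s$ wherever $s$ is defined, and with $t$ elsewhere.
A tree closed under $*$ is \emph{uniformly homogeneous}.

\begin{notation} For partial functions $f,g$ from $\kappa$ to $2$, let
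$$\diff(f,g):=\{\gamma\in\dom(f)\cap\dom(g)\mid f(\gamma)\neq g(\gamma)\}.$$
We write $f=^*g$ iff $\dom(f)=\dom(g)$ and $\diff(f,g)$ is finite.
For $t:\alpha\rightarrow2$ and $e\s\alpha$, $t\oplus e$ is the result of flipping the values of $t$ on $e$.
\end{notation}

A $\kappa$-tree $T\s{}^{<\kappa}2$ is \emph{uniformly coherent} iff each of its levels is an $=^*$-equivalence class.

\subsection{Frozen towers}
\begin{defn}\label{frozen}
A \emph{frozen tower} over a uniformly coherent $\kappa$-tree $T$ is a sequence $\langle f_\xi\mid\xi<\kappa^+\rangle$ of partial functions from $\kappa$ to $2$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{fr1} $\diff(f_\xi,t)$ is finite for all $\xi<\kappa^+$ and $t\in T$;
\item\label{fr2} for all $\zeta<\xi<\kappa^+$, there is $\gamma<\kappa$ with $f_\zeta\restriction[\gamma,\kappa)\s f_\xi$;
\item\label{fr3} for all $\zeta<\xi<\kappa^+$, $\diff(f_\zeta,f_\xi)\neq\emptyset$.
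\end{enumerate}
\end{defn}

\begin{lemma}\label{collapse}
Suppose that $T$ carries a frozen tower, and $V'$ is an outer model in which $\cf(\kappa)>\omega$ and $T$ has a $\kappa$-branch.
Then $(\kappa^+)^V$ is not a cardinal in $V'$.
\end{lemma}
\begin{proof} Let $\langle f_\xi\mid\xi<(\kappa^+)^V\rangle$ be the tower, and let $b\in V'$ be the branch.
By Clause~\ref{fr1}, the set $e_\xi:=\diff(f_\xi,b)$ has finite intersection with every $\alpha<\kappa$.
As $\cf(\kappa)>\omega$, it is finite. Since $f_\xi\s b\oplus e_\xi$,
Clause~\ref{fr3} implies that $\xi\mapsto e_\xi$ is an injection from $(\kappa^+)^V$ into $[\kappa]^{<\omega}$.
\end{proof}

In particular, such a tree is Aronszajn, and no $\kappa$-cc forcing adds a branch to it.
Thus, in a model with a frozen tower, $\chi(\kappa)=1$ cannot be verified by finding branches in $\kappa$-cc extensions of that model.
We shall look for them over inner models instead.

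A frozen tower also gives rise to a strong coloring.

\begin{defn}[\cite{LHR1}]
A coloring $c:[\kappa]^2\rightarrow\omega$ witnesses $\U(\kappa,\kappa,\omega,\omega)$ iff
for every $n<\omega$ and every family $\mathcal A$ of $\kappa$ many pairwise disjoint nonempty finite subsets of $\kappa$,
there is $\mathcal B\in[\mathcal A]^\kappa$ such that $\min(c[a\times b])>n$ for all $a,b\in\mathcal B$ with $\max(a)<\min(b)$.

The coloring $c$ is \emph{closed} iff $\{\alpha<\beta\mid c(\alpha,\beta)\le n\}$ is closed in $\beta$ for all $\beta<\kappa$ and $n<\omega$.
\end{defn}

\begin{lemma}\label{coloring}
If some uniformly coherent $\kappa$-tree carries a frozen tower, then $\U(\kappa,\kappa,\omega,\omega)$ holds.
\end{lemma}
\begin{proof} Let $\langle f_\xi\mid\xi<\kappa^+\rangle$ be a frozen tower over $T$.
Pick $x_\alpha\in T_\alpha$ for each $\alpha<\kappa$, and let $c(\alpha,\beta):=|\diff(x_\alpha,x_\beta)|$.

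\begin{claim} For all $A\in[\kappa]^\kappa$ and $m<\omega$, there are $\xi<\kappa^+$, $B\in[A]^\kappa$,
and pairwise disjoint sets $e_\alpha\in[\diff(f_\xi,x_\alpha)]^m$ for $\alpha\in B$.
\end{claim}
\begin{proof} We use induction on $m$, the case $m=0$ being trivial.
Suppose that $\xi$, $B$ and $\langle e_\alpha\mid\alpha\in B\rangle$ work for $m$. For $\zeta\in(\xi,\kappa^+)$, let
$$Z_\zeta:=\bigcup\nolimits_{\alpha\in B}\diff(f_\zeta,x_\alpha)\setminus\dom(f_\xi).$$

Suppose first that every $Z_\zeta$ is bounded in $\kappa$.
Choose $\gamma_\zeta<\kappa$ such that $Z_\zeta\s\gamma_\zeta$ and $f_\xi\restriction[\gamma_\zeta,\kappa)\s f_\zeta$.
There are only $\kappa$ many possible pairs $(\gamma_\zeta,f_\zeta\restriction\gamma_\zeta)$, so some $\zeta\neq\zeta'$ yield the same pair.
Pick $\delta\in\diff(f_\zeta,f_{\zeta'})$. Then $\delta\ge\gamma_\zeta$, and hence $\delta\notin\dom(f_\xi)$.
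For $\alpha\in B$ above $\delta$, the value $x_\alpha(\delta)$ differs from $f_\zeta(\delta)$ or from $f_{\zeta'}(\delta)$.
So $\delta\in Z_\zeta\cup Z_{\zeta'}\s\gamma_\zeta$, a contradiction.

We may thus fix $\zeta$ with $|Z_\zeta|=\kappa$. Each $\alpha$ contributes only finitely many points to $Z_\zeta$,
so there are $B'\in[B]^\kappa$ and distinct points $\delta_\alpha\in\diff(f_\zeta,x_\alpha)\setminus\dom(f_\xi)$ for $\alpha\in B'$.
By Clause~\ref{fr2}, after discarding fewer than $\kappa$ members of $B'$, we have $f_\xi\restriction e_\alpha\s f_\zeta$ for all $\alpha\in B'$.
Then $\zeta$, $B'$ and the sets $e_\alpha\cup\{\delta_\alpha\}$ work for $m+1$.
\end{proof}

Let $\mathcal A$ and $n$ be given. By thinning out $\mathcal A$, we may fix $k<\omega$ such that $c$ is bounded by $k$ on $[a]^2$ for all $a\in\mathcal A$.
Apply the claim to $A:=\{\min(a)\mid a\in\mathcal A\}$ and $m:=n+2k+1$.
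By thinning out $B$, we may assume that the finite sets $\diff(f_\xi,x_\alpha)$, for $\alpha\in B$, form a $\Delta$-system whose root meets no $e_\alpha$.
Then, for $\alpha<\beta$ in $B$, $f_\xi$ disagrees with $x_\alpha$ and agrees with $x_\beta$ throughout $e_\alpha$. So $c(\alpha,\beta)\ge m$.

Let $\mathcal B:=\{a\in\mathcal A\mid\min(a)\in B\}$. If $a,b\in\mathcal B$, $\max(a)<\min(b)$, $\alpha\in a$ and $\beta\in b$, then
$$\diff(x_{\min(a)},x_{\min(b)})\s\diff(x_{\min(a)},x_\alpha)\cup\diff(x_\alpha,x_\beta)\cup\diff(x_\beta,x_{\min(b)}).$$
Hence $c(\alpha,\beta)\ge m-2k>n$.
\end{proof}

\subsection{$C$-sequences and weak compactness}
A sequence $\vec C=\langle C_\beta\mid\beta<\kappa\rangle$ is a \emph{$C$-sequence} iff each $C_\beta$ is closed in $\beta$ and has the same supremum as $\beta$.

\begin{defn}[\cite{LHR2}]
A $C$-sequence $\vec C$ is \emph{$\chi$-trivial} iff there is $\Delta\in[\kappa]^\kappa$ such that, for every $\alpha<\kappa$,
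the set $\Delta\cap\alpha$ is covered by at most $\chi$ many of the sets $C_\beta$. We say \emph{trivial} for $1$-trivial.

For $\kappa$ weakly compact, $\chi(\kappa):=0$. Otherwise, $\chi(\kappa)$ is the least cardinal $\chi$ such that all $C$-sequences over $\kappa$ are $\chi$-trivial.
\end{defn}

\begin{fact}[{\cite[Theorem~1.8]{TodActa}}]\label{todfact}
If $\kappa$ is weakly compact, then for every $C$-sequence $\vec C$ there is a club $E\s\kappa$
such that each proper initial segment of $E$ is contained in some $C_\beta$.
\end{fact}

The following is standard; compare \cite[\S2.3]{RYY}.

\begin{prop}\label{pullback}
Suppose that $\kappa$ is weakly compact in some $\kappa$-cc forcing extension. Then:
\begin{enumerate}[label=(\arabic*)]
\item every $C$-sequence over $\kappa$ is trivial;
\item for every sequence $\langle S_i\mid i<\kappa\rangle$ of stationary subsets of $\kappa$,
there is a regular uncountable $\alpha<\kappa$ such that $S_i\cap\alpha$ is stationary in $\alpha$ for all $i<\alpha$.
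\end{enumerate}
\end{prop}
\begin{proof} Every club in $\kappa$ of the extension contains a club of the ground model.
Applying this to the club of Fact~\ref{todfact} gives (1).
It also follows that the $S_i$'s remain stationary. So $\Pi^1_1$-indescribability provides an $\alpha$ as in (2) in the extension,
and this $\alpha$ works in the ground model.
\end{proof}

We say that $\kappa$ is \emph{prepared} iff $\Add(\kappa,1)$ forces that $\kappa$ is weakly compact.
A poset is \emph{Cohen-like} iff it has a dense subset of size $\kappa$ in which every decreasing sequence of length less than $\kappa$ has a lower bound,
and every condition has two incompatible extensions.

\begin{fact}[see {\cite[\S3]{Kunen}} and \cite{Cummings}]\label{prep}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item If $\kappa$ is weakly compact, then the Easton-support iteration adding a Cohen subset to each strongly inaccessible cardinal below $\kappa$
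has size $\kappa$, and it forces that $\kappa$ is strongly inaccessible and prepared.
\item Every Cohen-like poset is forcing equivalent to $\Add(\kappa,1)$.\footnote{The usual proof builds a tree of maximal antichains deciding all the conditions. It does not require separativity.}
\end{enumerate}
\end{fact}

\begin{fact}[Kunen; see {\cite[Chapter~18]{Jech}}]\label{sharp}
If $\kappa$ is weakly compact and $(\kappa^+)^L<\kappa^+$, then $0^\sharp$ exists.
\end{fact}
\begin{proof} As $\mathcal P(\kappa)\cap L$ has size $\kappa$, weak compactness provides a nonprincipal $\kappa$-complete filter that decides all of its members.
The corresponding ultrapower of $L$ by constructible functions is well-founded. It yields a nontrivial elementary embedding from $L$ to $L$.
\end{proof}

\section{A frozen variant of Kunen's construction}\label{forcing}

\begin{defn}\label{defS}
A condition in $\mathbb S$ is a pair $p=\langle X^p,\langle f^p_\xi\mid\xi\in u_p\rangle\rangle$ such that:
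\begin{enumerate}[label=(\arabic*)]
\item\label{c1} for some $\eta_p<\kappa$, $X^p$ is an $=^*$-equivalence class in ${}^{\eta_p}2$;
\item\label{c2} $u_p\in[\kappa^+]^{<\kappa}$, and each $f^p_\xi$ is a partial function from $\eta_p$ to $2$ such that $\diff(f^p_\xi,x)$ is finite for $x\in X^p$;
\item\label{c3} $\diff(f^p_\zeta,f^p_\xi)\neq\emptyset$ for all $\zeta<\xi$ in $u_p$.
\end{enumerate}
We let $q\le p$ iff $\eta_p\le\eta_q$, $u_p\s u_q$, and the following hold for the interval $J:=[\eta_p,\eta_q)$:
\begin{enumerate}[label=(\alph*)]
\item\label{oa} $x\restriction\eta_p\in X^p$ for all $x\in X^q$, and $f^q_\xi\restriction\eta_p=f^p_\xi$ for all $\xi\in u_p$;
\item\label{ob} $f^q_\zeta\restriction J\s f^q_\xi$ for all $\zeta<\xi$ in $u_p$;
\item\label{oc} $\diff(f^q_\zeta,f^q_\xi)\cap J\neq\emptyset$ whenever $\zeta\in u_q\setminus u_p$, $\xi\in u_p$ and $\zeta<\xi$.\footnote{This clause ensures that a clash with $f_\xi$ is inherited by the functions above $f_\xi$. It is needed for Lemma~\ref{complete}.}
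\end{enumerate}
\end{defn}

The ordering is transitive. Indeed, if $r\le q\le p$, then Clause~\ref{ob} for $r$ and $p$ is verified separately on $[\eta_p,\eta_q)$ and on $[\eta_q,\eta_r)$.
The point required by Clause~\ref{oc} is found in the first interval if $\zeta\in u_q$, and in the second otherwise.

\begin{notation} For $\xi<\kappa^+$, let $\mathbb S_\xi:=\{p\in\mathbb S\mid u_p\s\xi+1\}$.
For $p\in\mathbb S$, let $p|\xi\in\mathbb S_\xi$ be the result of deleting the coordinates above $\xi$.
\end{notation}

\begin{lemma}[Extension]\label{extension}
Let $p\in\mathbb S$, $\eta<\kappa$ and $\xi<\kappa^+$. There is $q\le p$ with $\eta_q\ge\eta$ and $u_q=u_p\cup\{\xi\}$.
\end{lemma}
\begin{proof} To increase the height, extend some $x\in X^p$ arbitrarily, take the class of the result, and leave the partial functions unchanged.

To add $\xi\notin u_p$, let $X^q:=\{x{}^\smallfrown\langle i\rangle\mid x\in X^p, i<2\}$,
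let $f^q_\zeta:=f^p_\zeta\cup\{(\eta_p,0)\}$ for $\zeta\in u_p$, and let $f^q_\xi:=\{(\eta_p,1)\}$.
The point $\eta_p$ takes care of Clauses \ref{c3} and \ref{oc}.
\end{proof}

\begin{lemma}\label{cc} $\mathbb S$ has the $\kappa^+$-cc.
\end{lemma}
\begin{proof} Suppose we are given $\kappa^+$ many conditions. As $\kappa^{<\kappa}=\kappa$, we may assume that their sets $u_p$ form a $\Delta$-system with some root $w$,
and that $\eta_p=\eta$, $X^p=X$ and $\langle f^p_\xi\mid\xi\in w\rangle$ do not depend on $p$.
After discarding at most $\kappa$ of them, every element of $u_p\setminus w$ lies above every element of $w$.

Given two of the remaining conditions $p$ and $q$, define $r$ by $u_r:=u_p\cup u_q$, $X^r:=\{x{}^\smallfrown\langle i\rangle\mid x\in X, i<2\}$, and
$$f^r_\xi:=\begin{cases}
f^p_\xi,&\text{if }\xi\in w;\\
f^p_\xi\cup\{(\eta,0)\},&\text{if }\xi\in u_p\setminus w;\\
f^q_\xi\cup\{(\eta,1)\},&\text{if }\xi\in u_q\setminus w.
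\end{cases}$$
Every coordinate in $u_p\setminus w$ clashes at $\eta$ with every coordinate in $u_q\setminus w$, so $r$ is a condition.
To see that $r\le p$, note that Clause~\ref{ob} holds because $w$ is an initial segment of $u_p$.
In Clause~\ref{oc}, we have $\zeta\in u_q\setminus w$, hence $\xi\in u_p\setminus w$, and $\eta$ is the required point. By symmetry, $r\le q$.
\end{proof}

\begin{lemma}\label{complete} For every $\xi<\kappa^+$, $\mathbb S_\xi$ is a complete suborder of $\mathbb S$.
\end{lemma}
\begin{proof} The map $p\mapsto p|\xi$ preserves the order and fixes $\mathbb S_\xi$, and $p\le p|\xi$.
So conditions of $\mathbb S_\xi$ that are compatible in $\mathbb S$ are compatible in $\mathbb S_\xi$.
By Lemma~\ref{extension}, it remains to show that if $p\in\mathbb S$ has $\xi\in u_p$, and $q\le p|\xi$ is in $\mathbb S_\xi$, then $p$ and $q$ are compatible.

Let $J:=[\eta_p,\eta_q)$. Define $r$ by $X^r:=X^q$, $u_r:=u_p\cup u_q$, and
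$$f^r_\rho:=\begin{cases}
f^q_\rho,&\text{if }\rho\in u_q;\\
f^p_\rho\cup(f^q_\xi\restriction J),&\text{if }\rho\in u_p\setminus(\xi+1).
\end{cases}$$
Clause~\ref{c2} of Definition~\ref{defS} is clear.
Let $\zeta\in u_q\setminus u_p$. Then $\zeta<\xi$, so by Clause~\ref{oc} for $q\le p|\xi$, the functions $f^q_\zeta$ and $f^q_\xi$ clash at a point of $J$.
At that point, $f^r_\zeta$ clashes with $f^r_\rho$ for every $\rho\in u_p$ above $\xi$.
This proves the new instances of Clause~\ref{c3} for $r$, and of Clause~\ref{oc} for $r\le p$.
Clause~\ref{ob} for $r\le p$ holds because all the coordinates from $\xi$ on coincide on $J$.
Finally, $r\le q$, since $r|\xi=q$.
\end{proof}

Given an $\mathbb S$-generic filter $G$, let $G_\xi:=G\cap\mathbb S_\xi$, and define
\begin{itemize}
\item $T:=\{x\restriction\alpha\mid p\in G,\ x\in X^p,\ \alpha\le\eta_p\}$;
\item $f_\xi:=\bigcup\{f^p_\xi\mid p\in G,\ \xi\in u_p\}$;
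\item $K_\xi:=\{t\in T\mid f_\xi\restriction\dom(t)\s t\}$.
\end{itemize}
All three objects can be computed from $G_\xi$. We write $\dot K_\xi$ for the canonical $\mathbb S_\xi$-name of the last one.

\begin{lemma}\label{closure} For every $\xi<\kappa^+$, $\mathbb S_\xi*\dot K_\xi$ is Cohen-like.
\end{lemma}
\begin{proof} Let $D$ be the set of all pairs $(p,t)$ such that $p\in\mathbb S_\xi$, $\xi\in u_p$, $t\in X^p$ and $f^p_\xi\s t$.
We regard $D$ as a subset of $\mathbb S_\xi*\dot K_\xi$, so that $(q,s)\le(p,t)$ iff $q\le p$ and $t\s s$. It has size $\kappa$.

For density, let $(p,\dot t)$ be any condition. The nodes of $T$ lie in the ground model,
so by extending $p$ we may assume that it decides $\dot t$ to be $t$, that $\xi\in u_p$, and that $\dom(t)\le\eta_p$.
A finite modification of any $x\in X^p$ then gives some $s\in X^p$ with $t\cup f^p_\xi\s s$, and $(p,s)$ is as required.

If $(p,t)\in D$, and $q$ is obtained from $p$ by increasing the height by one and leaving the partial functions unchanged,
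then $(q,t{}^\smallfrown\langle0\rangle)$ and $(q,t{}^\smallfrown\langle1\rangle)$ are incompatible extensions of $(p,t)$.

Finally, let $\langle(p_i,t_i)\mid i<\mu\rangle$ be a decreasing sequence in $D$, with $0<\mu<\kappa$.
Put $t:=\bigcup_{i<\mu}t_i$. Define $p$ by letting $X^p$ be the class of $t$, $u_p:=\bigcup_{i<\mu}u_{p_i}$, and
$$f^p_\zeta:=\bigcup\{f^{p_i}_\zeta\mid i<\mu,\ \zeta\in u_{p_i}\}.$$
Clearly, $f^p_\xi\s t$. If $\zeta\in u_{p_i}$, then $\zeta\le\xi$, and Clause~\ref{ob} gives
$$f^p_\zeta\restriction[\eta_{p_i},\eta_p)\s f^p_\xi\s t.$$
Hence $\diff(f^p_\zeta,t)=\diff(f^{p_i}_\zeta,t_i)$ is finite, so that Clause~\ref{c2} holds.
Clause~\ref{c3} and the clauses for $p\le p_i$ are inherited from the sequence.
Thus $(p,t)\in D$ is a lower bound, and $\eta_p=\sup_{i<\mu}\eta_{p_i}$.
\end{proof}

\begin{lemma}\label{souslin} For every $\xi<\kappa^+$, $\mathbb S_\xi$ forces that $\dot K_\xi$ has the $\kappa$-cc.
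\end{lemma}
\begin{proof} We adapt Kunen's sealing argument. Let $D$ be as in the preceding proof, and let $\dot A$ be a name for a maximal antichain in $\dot K_\xi$.
For $(p,t)\in D$, let $F(p)$ be the set of all finite subsets of $\eta_p\setminus\dom(f^p_\xi)$.
Then $p$ forces that level $\eta_p$ of $\dot K_\xi$ is $\{t\oplus e\mid e\in F(p)\}$.

\begin{claim} Every $(p,t)\in D$ has an extension $(q,s)\in D$ such that, for every $e\in F(p)$, $q$ forces that $s\oplus e$ extends an element of $\dot A$.
\end{claim}
\begin{proof} As $|F(p)|<\kappa$ and $D$ is ${<}\kappa$-closed, it suffices to take care of a single $e\in F(p)$ below a given $(p',t')\le(p,t)$.
The pair $(p',t'\oplus e)$ belongs to $D$.
So it has an extension $(q,z)\in D$ such that $q$ forces $z$ to extend an element of $\dot A$.
Then $(q,z\oplus e)$ belongs to $D$, extends $(p',t')$, and takes care of $e$.
\end{proof}

Starting from an arbitrary $(p_0,t_0)\in D$, apply the claim $\omega$ many times to get a decreasing sequence $\langle(p_n,t_n)\mid n<\omega\rangle$.
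Let $(p,t)$ be the lower bound built in the proof of Lemma~\ref{closure}.
Every $e\in F(p)$ belongs to some $F(p_n)$, and then $t\oplus e$ extends $t_{n+1}\oplus e$.
So $p$ forces that every node at level $\eta_p$ of $\dot K_\xi$ extends an element of $\dot A$.
Therefore $p$ forces that $\dot A\s{}^{\le\eta_p}2$, and hence that $|\dot A|<\kappa$.
\end{proof}

\begin{cor}\label{summary} For every $\mathbb S$-generic filter $G$:
\begin{enumerate}[label=(\arabic*)]
\item\label{s1} every function in $V[G]$ from $\kappa$ to the ordinals lies in $V[G_\xi]$ for some $\xi<\kappa^+$;
\item\label{s2} $V[G]$ has no new sequences of ordinals of length less than $\kappa$, and has the same cardinals as $V$;
\item\label{s3} $T$ is a uniformly coherent $\kappa$-tree, and $\langle f_\xi\mid\xi<\kappa^+\rangle$ is a frozen tower over it;
\item\label{s4} if $\kappa$ is prepared in $V$, then for every $\xi<\kappa^+$, $\kappa$ is weakly compact in a $\kappa$-cc forcing extension of $V[G_\xi]$.
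\end{enumerate}
\end{cor}
\begin{proof} (1) By Lemma~\ref{cc}, such a function has a name involving only $\kappa$ many conditions.
These all belong to a single $\mathbb S_\xi$, and we may appeal to Lemma~\ref{complete}.

(2) By Lemma~\ref{closure}, no $\mathbb S_\xi$ adds a short sequence of ordinals. Now use Clause~(1) and Lemma~\ref{cc}.

(3) By Lemma~\ref{extension}, $T$ has height $\kappa$ and every $\xi<\kappa^+$ lies in $u_p$ for some $p\in G$.
The three clauses of Definition~\ref{frozen} follow from Clauses \ref{c2}, \ref{ob} and \ref{c3} of Definition~\ref{defS}, respectively.

(4) Force with $K_\xi$, and use Lemmas \ref{closure} and \ref{souslin} together with Fact~\ref{prep}(2).
\end{proof}

\section{Beyond the reach of resurrection}\label{mainsec}

The Main Theorem follows from the next result, Lemma~\ref{collapse}, and the fact that set forcing cannot add $0^\sharp$.

\begin{thm}\label{main}
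If $\kappa$ is weakly compact, then there is a set-forcing extension $W$, preserving $\kappa^+$, in which $\kappa$ is strongly inaccessible and:
\begin{enumerate}[label=(\arabic*)]
\item\label{m1} some uniformly coherent $\kappa$-tree carries a frozen tower;
\item\label{m2} $\chi(\kappa)=1$;
\item\label{m3} the conclusion of Proposition~\ref{pullback}(2) holds, so that any fewer than $\kappa$ stationary subsets of $\kappa$ reflect simultaneously.
\end{enumerate}
Every outer model of $W$ in which $\kappa$ is weakly compact collapses $(\kappa^+)^W$ and contains $0^\sharp$.
\end{thm}
\begin{proof} By Fact~\ref{prep}(1), we may assume that $\kappa$ is strongly inaccessible and prepared in $V$.
Let $G$ be $\mathbb S$-generic over $V$, and let $W:=V[G]$.
By Corollary~\ref{summary}, $\kappa$ is strongly inaccessible in $W$, $\kappa^+$ is preserved, and the generic tree $T$ witnesses Clause~\ref{m1}.
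By Lemma~\ref{collapse}, $T$ is Aronszajn, so $\kappa$ is not weakly compact in $W$.

Let $\vec C\in W$ be a $C$-sequence over $\kappa$. By Corollary~\ref{summary}\ref{s1}, there is $\xi<\kappa^+$ with $\vec C\in V[G_\xi]$.
By Corollary~\ref{summary}\ref{s4} and Proposition~\ref{pullback}, $\vec C$ is trivial in $V[G_\xi]$.
A set $\Delta$ witnessing this remains a witness in $W$. This proves Clause~\ref{m2}.

Likewise, a $\kappa$-sequence of stationary subsets of $\kappa$ in $W$ lies in some $V[G_\xi]$, and its entries are stationary there.
Proposition~\ref{pullback} provides a point of reflection $\alpha<\kappa$ in $V[G_\xi]$.
As $W$ and $V[G_\xi]$ have the same subsets of $\alpha$, Clause~\ref{m3} follows.

Finally, suppose that $\kappa$ is weakly compact in an outer model $W'$ of $W$.
In $W'$, the cardinal $\kappa$ is regular and $T$ is a $\kappa$-tree, so $T$ has a $\kappa$-branch.
By Lemma~\ref{collapse},
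$$(\kappa^+)^L\le(\kappa^+)^W<(\kappa^+)^{W'}.$$
By Fact~\ref{sharp}, $0^\sharp$ exists in $W'$.
\end{proof}

\begin{cor} The following are equiconsistent:
\begin{enumerate}[label=(\arabic*)]
\item There is a weakly compact cardinal;
\item There is a strongly inaccessible $\kappa$ with $\chi(\kappa)=1$ that is not weakly compact in any set-forcing extension.
\end{enumerate}
\end{cor}
\begin{proof} Given (1), apply Theorem~\ref{main} over $L$.
Conversely, $\chi(\kappa)=1$ implies that $\square(\kappa)$ fails \cite{LHR2}, and then $\kappa$ is weakly compact in $L$ \cite{TodActa}.
\end{proof}

\begin{remark} If we start with $L$ and there is no inaccessible above $\kappa$, then no outer model contains $0^\sharp$.
In that case, $\kappa$ is not weakly compact in any outer model of $W$ whatsoever.
\end{remark}

\begin{remark} Over a ground model with larger cardinals, the collapse in Theorem~\ref{main} can take place.
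Suppose that $\kappa$ is supercompact and indestructible in the sense of \cite{Laver}.
Consider the pairs $(p,t)$ such that $p\in\mathbb S$, $u_p$ has a maximum, and $t\in X^p$.
Let $(q,s)\le(p,t)$ iff $q\le p$ and $t\cup(f^q_{\max(u_p)}\restriction[\eta_p,\eta_q))\s s$.
This poset projects onto a dense subset of $\mathbb S$.
It is ${<}\kappa$-directed closed: take unions as in Lemma~\ref{closure}, and then add a new top coordinate as in Lemma~\ref{extension}, appending $0$ to the node.
So $\kappa$ is supercompact in a set-forcing extension of $V[G]$.
\end{remark}

By \cite{LHR1,LHR2}, $\chi(\kappa)>1$ implies that $\U(\kappa,\kappa,\omega,\omega)$ has a closed witness,
and hence that the $\kappa$-Knaster property is not infinitely productive.
We can now see that both the coloring principle and the failure of productivity are strictly weaker than $\chi(\kappa)>1$.

\begin{cor}\label{closedcor}
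In the model of Theorem~\ref{main}, $\chi(\kappa)=1$ and:
\begin{enumerate}[label=(\arabic*)]
\item $\U(\kappa,\kappa,\omega,\omega)$ holds, but it has no closed witness;
\item there is a $\kappa$-Knaster poset whose $\omega^{\text{th}}$ power is not $\kappa$-cc.
\end{enumerate}
\end{cor}
\begin{proof} (1) The principle holds by Lemma~\ref{coloring}. For the second part, we recall an argument from \cite{LHR2}.
Let $c:[\kappa]^2\rightarrow\omega$ be closed. For $\beta<\kappa$ of uncountable cofinality, choose $n_\beta<\omega$ such that
$$C_\beta:=\{\alpha<\beta\mid c(\alpha,\beta)\le n_\beta\}$$
is cofinal in $\beta$. Complete this to a $C$-sequence using sets of order type at most $\omega$.
Let $\Delta$ witness its triviality, say $\Delta\cap\alpha\s C_{\beta(\alpha)}$ for all $\alpha<\kappa$.
Once $\otp(\Delta\cap\alpha)>\omega$, the ordinal $\beta(\alpha)$ has uncountable cofinality.
So we may fix $n$ such that $n_{\beta(\alpha)}=n$ for cofinally many $\alpha$.

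Recursively choose $\delta_i<\alpha_i$ for $i<\kappa$, where $\delta_i\in\Delta$ lies above $\beta(\alpha_j)$ for all $j<i$, and $n_{\beta(\alpha_i)}=n$.
Then $c(\delta_j,\beta(\alpha_i))\le n$ for all $j<i$.
So the family of pairs $\{\delta_i,\beta(\alpha_i)\}$ shows that $c$ does not witness $\U(\kappa,\kappa,\omega,\omega)$.

(2) This follows from (1) as in \cite[Lemma~3.3]{LHR1}. Given a witness $c$, consider the pairs $(n,a)$ such that $a\s\kappa$ is finite and $c$ exceeds $n$ on $[a]^2$.
Let $(m,b)\le(n,a)$ iff $m=n$ and $b\supseteq a$. This poset is $\kappa$-Knaster, by the $\Delta$-system lemma and the choice of $c$.
The conditions $\langle(n,\{\alpha\})\mid n<\omega\rangle$, for $\alpha<\kappa$, form an antichain in its $\omega^{\text{th}}$ power.
\end{proof}

\section{Infinite values without ascent paths}\label{ascentsec}

Let $U$ be a $\kappa$-tree and $\mu<\kappa$. A sequence $\langle g_\alpha\mid\alpha<\kappa\rangle$ of maps $g_\alpha:\mu\rightarrow U_\alpha$
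is a \emph{$\mu$-ascent path} iff $\{\tau<\mu\mid g_\alpha(\tau)\s g_\beta(\tau)\}$ is co-bounded in $\mu$ for all $\alpha<\beta<\kappa$.
It is a \emph{$\mu$-ascending path} iff for all $\alpha<\beta<\kappa$ there are $\sigma,\tau<\mu$ with $g_\alpha(\sigma)\s g_\beta(\tau)$.
Every ascent path is an ascending path.

\begin{thm}\label{ascentthm}
If $\kappa$ is weakly compact and $\theta<\kappa$ is an infinite cardinal,
then there is a forcing extension in which $\kappa$ is strongly inaccessible, $\chi(\kappa)=\theta$,
and no $\kappa$-Aronszajn tree has a $\mu$-ascending path for any $\mu<\kappa$.
\end{thm}

We again add a homogeneous tree. This time, a generic branch determines $\theta$ many models in which $\kappa$ is weakly compact,
much as in the intersection models of \cite{LHR2,Ketonen}.
The difference is that our tree admits many mutually generic branches, and this will rule out ascending paths.

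By Fact~\ref{prep}(1), we may assume that $\kappa$ is strongly inaccessible and prepared.\footnote{We start the preparation above $\theta$, so that $\theta$ remains a cardinal.}
Let $\Sigma:=[\theta]^{<\omega}$. For $t:\alpha\rightarrow\Sigma$ and $s\in\Sigma$, define $t^s:\alpha\rightarrow\Sigma$ by $t^s(\gamma):=t(\gamma)\setminus s$.
Write $t\sim z$ iff $t^s=z^s$ for some $s\in\Sigma$.

\begin{defn} A condition in $\mathbb Q$ is a normal uniformly homogeneous tree $p\s{}^{<\kappa}\Sigma$ that is closed under $\sim$ and has a top level $\eta_p<\kappa$.
The ordering is end-extension.
\end{defn}

Any condition can be extended by adding all the immediate successors of its top nodes.
Next, suppose that $R$ is the union of a strictly decreasing sequence of conditions of limit length less than $\kappa$, and let $\eta$ be its height.
Let $Y$ be a nonempty set of functions on $\eta$ whose proper initial segments lie in $R$. Then
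$$R[Y]:=R\cup\{z\in{}^\eta\Sigma\mid z\sim r*y\text{ for some }r\in R\text{ and }y\in Y\}$$
is a lower bound for the sequence. Indeed, it is a tree because $R$ is closed under $*$ and $\sim$, and it is normal because $r\s r*y$.
It is uniformly homogeneous because $z\sim r*y$ implies $r'*z\sim r'*(r*y)$ for every $r'\in R$.

Let $T$ now denote the union of a $\mathbb Q$-generic filter, and let $W:=V[T]$. For $s\in\Sigma$, let $T^s:=\{t^s\mid t\in T\}$.
This is a normal subtree of $T$. The map $t\mapsto t^s$ is a projection from $T$ onto $T^s$, since $(t*z)^s=z$ whenever $t^s\s z\in T^s$.

\begin{lemma}\label{powers} For all $s\in\Sigma$ and $0<\mu<\kappa$, the iteration of $\mathbb Q$ with the full-support $\mu^{\text{th}}$ power of $\dot T^s$ is Cohen-like.
\end{lemma}
\begin{proof} Consider the pairs $(p,\langle t_k\mid k<\mu\rangle)$ in which each $t_k$ is a top node of $p$ with $t_k=(t_k)^s$.
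There are $\kappa$ many of them, and each has two incompatible extensions one level higher.
A strictly decreasing sequence of such pairs, of limit length less than $\kappa$, has a lower bound:
take the union of the nodes in each coordinate, and use $R[Y]$ with $Y$ the set of these unions.
In particular, there are extensions of arbitrarily large height.

For $\mu=1$, these pairs are dense by normality. So $\mathbb Q$ adds no sequences of ordinals of length less than $\kappa$.
Consequently, any name for a $\mu$-sequence of nodes can be decided, and density follows for every $\mu$.
\end{proof}

Thus $\kappa$ is strongly inaccessible in $W$, and each $T^s$ makes it weakly compact without adding short sequences of ordinals.
Let $D$ denote the dense set of the preceding proof for $s=\emptyset$ and $\mu=1$.

\begin{lemma}\label{level} In $W$, every dense open $O\s T$ that is closed under $\sim$ contains a level of $T$.
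\end{lemma}
\begin{proof} Let $\dot O$ be a name for such a set. Suppose that $(p,y)\in D$ and $r\in p$.
Extend $(p,r*y)$ to some $(p',z)\in D$ with $p'\Vdash z\in\dot O$. Then $(p',y*z)$ extends $(p,y)$, and $r*(y*z)=z$.

Using this and the closure of $D$, we can build, below any given member of $D$, a strictly decreasing sequence $\langle(p_n,y_n)\mid n<\omega\rangle$
such that $p_{n+1}$ forces $r*y_{n+1}\in\dot O$ for all $r\in p_n$.
Let $R:=\bigcup_np_n$ and $y:=\bigcup_ny_n$. Then $R[\{y\}]$ forces that its top level is contained in $\dot O$.
\end{proof}

\begin{lemma}\label{upper} In $W$, every $C$-sequence over $\kappa$ is $\theta$-trivial.
\end{lemma}
\begin{proof} Let $\vec C$ be a $C$-sequence. For each $s\in\Sigma$, let $\dot E_s$ be a $T^s$-name for a club as in Fact~\ref{todfact}.
If $x$ is a $T$-generic branch, then $x^s$ is $T^s$-generic, and we write $E_s$ for the resulting interpretation of $\dot E_s$.

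For $\gamma<\kappa$, let $O_\gamma$ be the set of $t\in T$ for which there are $\delta\in(\gamma,\dom(t))$ and $s_0\in\Sigma$ such that
$$t^s\Vdash_{T^s}\delta\in\dot E_s\quad\text{for all }s\in\Sigma\text{ with }s\supseteq s_0.$$
This set is open and closed under $\sim$. It is also dense.
Indeed, given a generic branch $x$ through any node, pick $\delta\in\bigcap_{s\in\Sigma}E_s$ above $\gamma$.
Each of the $\theta$ many statements ``$\delta\in\dot E_s$'' is forced by an initial segment of $x^s$, so a long enough initial segment of $x$ lies in $O_\gamma$.

By Lemma~\ref{level}, there is $h:\kappa\rightarrow\kappa$ in $W$ with $T_{h(\gamma)}\s O_\gamma$ for all $\gamma$.
Let $\Delta$ be the set of closure points of $h$ of cofinality $\theta^+$.
Fix a generic branch $x$ and some $\delta\in\Delta$. For each $\gamma<\delta$, we have $x\restriction h(\gamma)\in O_\gamma$, so some $E_s$ meets $(\gamma,\delta)$.
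As $\cf(\delta)>|\Sigma|$, a single $E_s$ is cofinal in $\delta$, and then $\delta\in E_s$.

Thus $\Delta\s\bigcup_{s\in\Sigma}E_s$. So in $W[x]$, each $\Delta\cap\alpha$ is covered by at most $\theta$ many of the sets $C_\beta$.
As $T$ adds no $\theta$-sequences of ordinals, the same is true in $W$.
\end{proof}

\begin{lemma}\label{lower} In $W$, there is a $C$-sequence over $\kappa$ that is not $\mu$-trivial for any cardinal $\mu<\theta$.
\end{lemma}
\begin{proof} For $\beta<\kappa$ with $\cf(\beta)>\theta$, pick $z_\beta\in T_\beta$, and then pick $s_\beta\in\Sigma$ such that
$\{\gamma<\beta\mid z_\beta(\gamma)=s_\beta\}$ is cofinal in $\beta$. Let $C_\beta$ be the closure of this set in $\beta$.
For all other $\beta$, let $C_\beta$ have order type at most $\theta$.

Back in $V$, let $\dot\Delta$ be a name for a cofinal subset of $\kappa$, and let $(p_0,y_0)\in D$.
Let $\langle i_k\mid k<\theta^+\rangle$ list each element of $\theta$ cofinally often.
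We build a decreasing sequence $\langle(p_k,y_k)\mid k\le\theta^+\rangle$ in $D$, writing $\eta_k$ for $\eta_{p_k}$.
Given $(p_k,y_k)$, choose $p_{k+1}\le p_k$ and $\delta_k\in(\eta_k,\eta_{k+1})$ with $p_{k+1}\Vdash\delta_k\in\dot\Delta$.
By normality and closure under $\sim$, there is a top node $y_{k+1}\supseteq y_k$ of $p_{k+1}$ such that
$$i_k\in y_{k+1}(\gamma)\quad\text{for all }\gamma\in[\eta_k,\eta_{k+1}).$$
At a limit $k$, let $y_k:=\bigcup_{j<k}y_j$ and $p_k:=(\bigcup_{j<k}p_j)[\{y_k\}]$.
Put $\delta:=\eta_{\theta^+}$ and $y:=y_{\theta^+}$. Note that $\cf(\delta)=\theta^+$.

It suffices to show that if $p_{\theta^+}$ is in the generic filter, and $b\s\kappa$ has size less than $\theta$, then $\Delta\cap\delta\nsubseteq\bigcup_{\beta\in b}C_\beta$.
Let $b':=\{\beta\in b\setminus\delta\mid\cf(\beta)>\theta\}$. For $\beta\in b\setminus b'$, the set $C_\beta\cap\delta$ is bounded in $\delta$.
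For $\beta\in b'$, we have $z_\beta\restriction\delta\in T_\delta$.
So there is $s'_\beta\in\Sigma$ such that $z_\beta(\gamma)\setminus s'_\beta=y(\gamma)\setminus s'_\beta$ for all large enough $\gamma<\delta$.

Pick $i\in\theta\setminus\bigcup_{\beta\in b'}(s_\beta\cup s'_\beta)$, and then pick $k$ such that $i_k=i$ and $\eta_k$ lies above all of the bounds just mentioned.
For $\beta\in b'$ and $\gamma\in[\eta_k,\eta_{k+1})$, we have $i\in z_\beta(\gamma)$, and hence $z_\beta(\gamma)\neq s_\beta$.
As $\eta_k<\delta_k<\eta_{k+1}$, it follows that $\delta_k\notin C_\beta$.
So $\delta_k$ belongs to $\Delta\cap\delta$, but not to $\bigcup_{\beta\in b}C_\beta$.
\end{proof}

The last lemma uses mutual genericity in the way that is familiar from the theory of narrow systems (see \cite{LH}).

\begin{lemma}\label{noascent} In $W$, every $\kappa$-tree with a $\mu$-ascending path, for some $\mu<\kappa$, has a $\kappa$-branch.
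\end{lemma}
\begin{proof} Let $\langle g_\alpha\mid\alpha<\kappa\rangle$ be a $\mu$-ascending path through $U$. We may assume that $\mu$ is an infinite cardinal.
The sequences $\langle g_\beta(\tau)\restriction\alpha\mid\tau<\mu\rangle$, for $\alpha\le\beta<\kappa$, form a $\kappa$-tree under coordinatewise extension.
After forcing with $T$, this tree has a cofinal branch, which amounts to a sequence $\langle b_\tau\mid\tau<\mu\rangle$ of $\kappa$-branches through $U$.
For every $\alpha<\kappa$, there is then $\beta>\alpha$ with $g_\beta(\tau)\restriction\alpha\s b_\tau$ for all $\tau<\mu$.
Hence there are $\sigma,\tau<\mu$ with $g_\alpha(\sigma)\s b_\tau$.

Now let $\langle x_k\mid k<\mu^+\rangle$ be generic over $W$ for the $(\mu^+)^{\text{th}}$ power of $T$,
and let $\langle b^k_\tau\mid\tau<\mu\rangle\in W[x_k]$ be the sequence just described.
By Lemma~\ref{powers}, $\kappa$ is still regular and $\mu^+$ is still a cardinal.
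So there is $\alpha<\kappa$ such that any two distinct branches among the $b^k_\tau$'s differ below $\alpha$.
For each $k$, pick $\sigma_k,\tau_k$ with $g_\alpha(\sigma_k)\s b^k_{\tau_k}$. Find $k\neq l$ with $\sigma_k=\sigma_l$.
Then $b^k_{\tau_k}=b^l_{\tau_l}$, and this branch lies in $W[x_k]\cap W[x_l]=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ascentthm}]
By Lemma~\ref{lower} and Fact~\ref{todfact}, $\kappa$ is not weakly compact in $W$.
So Lemmas \ref{upper} and \ref{lower} give $\chi(\kappa)=\theta$, and Lemma~\ref{noascent} gives the rest.
\end{proof}

\end{document}
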